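\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[textwidth=15cm,textheight=22cm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\newcommand{\sphere}{\mathbb S}
\newcommand{\op}{\mathrm{op}}
\newcommand{\bn}{\bar\nabla}
\newcommand{\bd}{\bar\Delta}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cD}{\mathcal D}

\title[The Third Gap in Chern's Conjecture]{The Third Gap and Rigidity in Chern's Conjecture with Almost Constant Cubic Trace}
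\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Consider a closed minimal hypersurface \(M^n\) immersed in \(\sphere^{n+1}(1)\), with shape operator \(h\) and constant \(S=|h|^2\). We show that there are absolute constants \(\varepsilon>0\) and \(n_0\) such that \(M\) is isoparametric whenever \(n\geq n_0\), \(S\leq(3+\varepsilon)n\), and \(f_3=\tr h^3\) oscillates by at most \(\varepsilon n^{3/2}\). In particular, in high dimensions the sharp third gap \(S\geq3n\) holds for constant \(f_3\), and equality characterizes the minimal isoparametric hypersurfaces with four principal curvatures.
\end{abstract}
\maketitle

\section{Introduction}

Let \(M^n\) be a closed minimal hypersurface immersed in \(\sphere^{n+1}(1)\), with shape operator \(h\). Put \(f_k=\tr h^k\) and \(S=f_2\), so that the scalar curvature is \(n(n-1)-S\). The strong form of Chern's conjecture predicts that \(M\) is isoparametric as soon as \(S\) is constant. By M\"unzner's theory \cite{Mu}, a minimal isoparametric hypersurface has \(g\in\{1,2,3,4,6\}\) distinct principal curvatures and \(S=(g-1)n\). The first three expected gaps for \(S\) are thus \((0,n)\), \((n,2n)\) and \((2n,3n)\).

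Simons \cite{Si} found the first gap, and Chern--do Carmo--Kobayashi \cite{CDK} and Lawson \cite{La} showed that its endpoint belongs to the Clifford hypersurfaces. Peng--Terng \cite{PT} began the study of the second gap, and Chang \cite{Ch} settled the conjecture for \(n=3\). In general dimension, Yang--Cheng \cite{YC} proved that a constant \(S>n\) satisfies \(S\geq\frac43n\). The factor was raised to \(\frac{10}7\) by Suh--Yang \cite{SY}, to \(\frac{85}{59}\) by Chen \cite{Che}, to \(\frac32\) by Cheng--Li--Wei--Yin \cite{CLWY}, and to \(\frac85\) by Li--Xu--Xu--Zhao \cite{LXXZ}.

More is known when \(f_3\) is also constant. He--Xu--Zhao \cite{HXZ} classified such hypersurfaces for \(n=4\), and Tan--Tang--Xie--Yan \cite{TTXY} proved local finiteness of the values of \(S\) in the embedded case. After earlier bounds in \cite{YC,CWY}, Ge--Tan--Yan--Zhang \cite{GTYZ} and, independently, Guan \cite{Gu} obtained the full second gap: \(S>n\) forces \(S\geq2n\), with equality only for Cartan's hypersurfaces. Li--Li--Xu \cite{LLX} extended this to complete hypersurfaces.

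We go past the next isoparametric value in high dimensions, and we replace the constancy of \(f_3\) by an inequality. Embeddedness is not assumed. For one-sided \(M\), hypotheses on \(f_3\) refer to the two-sided cover.

\begin{theorem}\label{main}
There are absolute constants \(\varepsilon>0\) and \(n_0\) with the following property. Let \(M^n\), \(n\geq n_0\), be a closed connected minimal hypersurface immersed in \(\sphere^{n+1}(1)\), with constant \(S\) and
\[
\max f_3-\min f_3\leq\varepsilon n^{3/2}.
\]
If \(S\leq(3+\varepsilon)n\), then \(M\) is isoparametric.

In particular, \(S>2n\) implies \(S\geq3n\), and \(S=3n\) holds exactly when \(M\) is isoparametric with four principal curvatures.
\end{theorem}

The value \(3n\) is attained in every even dimension \(n\geq4\), so the gap is sharp. The theorem also gives a further gap, of length proportional to \(n\), above \(3n\). Since \(|f_3|\leq S^{3/2}\), the oscillation allowed is a fixed fraction of the largest possible one.

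\begin{remark}
The proof is by contradiction and gives no values for \(\varepsilon\) and \(n_0\). It does not settle the third gap for \(5\leq n<n_0\), and in those dimensions it adds nothing to \cite{GTYZ,Gu}.
\end{remark}

We let \(n\to\infty\) and use only estimates that do not depend on the dimension. The starting point is the maximum principle for \(f_4\) used in \cite{GTYZ}, which rests on identities from \cite{PT,YC,CWY}. If \(f_3\) has order \(n^{3/2}\), a trace argument forces \(S/n\to3\). It also yields a point near which \(M\) resembles a thin tube, and a parity argument on the fibres of the tube spreads this to all of \(M\). To pass from approximate to exact statements, we write down the function that would be the Cartan--M\"unzner polynomial of \(M\). We show that its failure to be such a polynomial is bounded by a small multiple of itself. The semigroup methods follow the approach of \cite{BGL}.

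Section~\ref{s2} collects identities and dimension-free estimates. Section~\ref{s3} contains the trace argument and Section~\ref{s4} the parity argument. Section~\ref{s5} proves exact rigidity, and Section~\ref{s6} deduces Theorem~\ref{main}.

\section{Curvature identities and dimension-free estimates}\label{s2}

Sections~\ref{s2}--\ref{s5} concern a sequence of closed connected two-sided minimal hypersurfaces \(M^n\) with constant \(S\) and \(n\to\infty\). We pass to subsequences freely. We dilate the sphere to radius \(\sqrt n\), and \emph{from now on \(h\), its eigenvalues \(\lambda_i\), and \(f_k\) refer to the dilated hypersurface}. Thus \(s:=f_2=S/n\), \(R_{ijij}=\frac1n+\lambda_i\lambda_j\) and \(\mathrm{Ric}=1-\frac1n-h^2\). The standing assumptions are
\begin{equation}\label{standing}
\tfrac43\leq s\leq3+o(1),\qquad \max f_3-\min f_3=o(1).
\end{equation}
Integrals are taken with respect to normalized volume, and \(\|\cdot\|\) is the \(L^2\)-norm. We may assume that \(\phi:=\int f_3\geq0\) and that \(s\) and \(\phi\) converge. Constants never depend on \(n\), and \(o(1)\) is uniform on \(M\). The pointwise Hilbert--Schmidt, operator and trace norms are \(|\cdot|\), \(|\cdot|_{\op}\) and \(|\cdot|_1\). The first is meant unless another is named.

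Let \(x\) be the position vector and \(\nu\) the unit normal. For a map \(u\) into a Euclidean space \(V\), put \(Du=\sum e_i(u)\otimes e_i\in V\otimes\mathbb R^{n+2}\). Our sign convention is \(D\nu=h\). Tensors on \(M\) are viewed as ambient tensors, so \(\nabla\) is the tangential part of \(D\). Scalar operators such as \(\Delta\) and \(P_t=e^{t\Delta}\) act on ambient components.

A sequence of maps \(u\) is \emph{tame} if every fixed word in \(D\) and \(\Delta\), including the empty word, sends \(u\) to a uniformly bounded sequence. A tensor product of tame maps, contracted over pairs of indices from different factors, is tame by the Leibniz rule.

\begin{lemma}\label{tame}
The maps \(\nu\) and \(\bar x=x/\sqrt n\) are tame. For bounded \(t\), \(P_t\) preserves tameness. For every \(u\),
\begin{equation}\label{heat}
\sup|D^2P_tu|\leq Ce^{Ct}t^{-1}\sup|u|,\qquad
\|D^2u\|^2\leq\|\Delta u\|^2+2s\|Du\|^2.
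\end{equation}
The norms \(\|u\|_{H^k}=\sum_{j\leq k}\|D^ju\|\) and \(\|(1-\Delta)^{k/2}u\|\) are uniformly equivalent.
\end{lemma}

\begin{proof}
The structure equations give
\begin{equation}\label{comm}
\Delta Du=D\Delta u+(1-\tfrac2n-2h^2)Du-2\langle D\nu,D^2u\rangle\nu-2\langle D\bar x,D^2u\rangle\bar x.
\end{equation}
Let \(z=(\nu,\bar x)\). We have \(\Delta\nu=-s\nu\), \(\Delta\bar x=-\bar x\), and \(|\nabla h|^2=s(s-1)\) by Simons' identity. Hence \(z,Dz,D^2z\) are bounded. By \eqref{comm}, \(\Delta D^kz\) is a sum of contracted products of derivatives of \(z\), each of order at most \(k+1\), with total order at most \(k+2\). For \(k\geq3\), at most one factor has order \(\geq k\). Thus, once the lower derivatives are bounded,
\[
\Delta|D^kz|^2\geq|D^{k+1}z|^2-C|D^kz|^2-C\qquad(k\geq2).
\]
The maximum principle for \(|D^kz|^2+C'|D^{k-1}z|^2\) bounds \(D^kz\) inductively, so \(z\) is tame.

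Now \eqref{comm} shows that \([\Delta,D^k]\) is a combination of \(D,\dots,D^{k+1}\) with bounded coefficients. For a solution of the heat equation, therefore,
\[
(\partial_t-\Delta)|D^ku|^2\leq-|D^{k+1}u|^2+C\sum_{1\leq j\leq k}|D^ju|^2.
\]
The statements on \(P_t\) follow from the maximum principle, applied to \(\sum_j|D^ju|^2\) and to \(t^2|D^2u|^2+C_1t|Du|^2+C_2|u|^2\). Pairing \eqref{comm} with \(Du\) gives \(\|D^2u\|^2=\|\Delta u\|^2-\int\langle(1-\frac2n-2h^2)Du,Du\rangle\). This proves the second inequality and, by induction, the equivalence of norms.
\end{proof}

Given positive bounded functions \(\chi\), we write \(u\prec\chi^\alpha\) if \(|u|\leq C_{\alpha'}\chi^{\alpha'}\) for every \(\alpha'<\alpha\).

\begin{lemma}\label{interp}
Let \(u\) be tame. If \(u=o(1)\), then \(Du,\Delta u=o(1)\). If \(\Delta\chi\leq2\chi\) and \(u\prec\chi^\alpha\) with \(0<\alpha\leq1\), then \(Du,\Delta u\prec\chi^\alpha\).
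\end{lemma}

\begin{proof}
Since \(\mathrm{Ric}\geq-s\), Bismut's formula \cite{EL} reads \(DP_tu=\mathbb E[u(y_t)\otimes Z_t]\). Here \(y\) is Brownian motion and, for bounded \(t\), \(Z_t\) is a stochastic integral over \([0,t]\) whose integrand has operator norm at most \(C/t\). Pair this with a tensor of norm one, and apply the H\"older and Burkholder inequalities in Hilbert space. We get \(|DP_tu|\leq C_pt^{-1/2}(P_t|u|^p)^{1/p}\) for \(p>1\).

By Taylor's formula in \(t\), up to \(O(t^N)\) the maps \(Du\) and \(\Delta u\) are fixed linear combinations of \(DP_{jt}u\) and of \(t^{-1}P_{jt}u\), \(1\leq j\leq N+1\). Hence
\[
|Du|+|\Delta u|\leq Ct^{-1}\max_j(P_{jt}|u|^p)^{1/p}+Ct^N.
\]
The first claim follows. For the second, take \(p=1/\alpha'\), use \(P_t\chi\leq e^{2t}\chi\), and choose \(t=\chi^\theta\) with \(\theta\) small and \(N\) large.
\end{proof}

Let \(b=B'\) be analytic near the spectrum of \(h\), with divided difference \(b[\cdot,\cdot]\). Differentiating \(\tr B(h)\) twice and using the Ricci identity gives, in a principal frame,
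\begin{equation}\label{basic}
\begin{aligned}
\sum_ib(\lambda_i)h_{klii}={}&\nabla_k\nabla_l\tr B(h)-\sum_{i,j}b[\lambda_i,\lambda_j]h_{ijk}h_{ijl}\\
&+\delta_{kl}\sum_ib(\lambda_i)(\lambda_k-\lambda_i)(\tfrac1n+\lambda_i\lambda_k).
\end{aligned}
\end{equation}
By Lemma~\ref{interp}, there are numbers \(\kappa\to0\) that bound \(n^{-1/2}\), \(|s-\lim s|\), \(|f_3-\phi|\), \(|\nabla f_3|\), \(|\nabla^2f_3|\) and \(|\Delta f_3|\). Let \(\sigma_1,\sigma_2,\sigma_3\) be the elementary symmetric functions of \((\lambda_i,\lambda_j,\lambda_k)\), and put \(\tau(G)=\sum G(\lambda_i,\lambda_j,\lambda_k)h_{ijk}^2\). Take \(b=\lambda^j\) in \eqref{basic} and contract with \(h^i\), for \(0\leq i<j\leq3\). Up to errors \(O(\kappa)\), we obtain
\begin{equation}\label{moments}
\begin{aligned}
\tau(1)=s(s-1),\qquad\tau(\sigma_1)&=\tfrac32(s-1)\phi,\\
\tau(4\sigma_2-\sigma_1^2)&=3(\phi^2-sf_4),\\
\tau(2\sigma_1^2-3\sigma_2)&=3(s-1)f_4+\tfrac34\Delta f_4,\\
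\tau(4\sigma_1\sigma_2-\sigma_1^3-3\sigma_3)&=3(\phi f_4-sf_5)+\tfrac34\langle h,\nabla^2f_4\rangle,\\
\tau(4\sigma_2^2-2\sigma_1\sigma_3-\sigma_1^2\sigma_2)&=3(f_4^2-\phi f_5)+\tfrac34\langle h^2,\nabla^2f_4\rangle.
\end{aligned}
\end{equation}
Set \(c=2\phi/(s+1)\) and \(d=\sigma_1-c\). The first four identities give a variant of the centered square identity of \cite{GTYZ}:
\[
(4-s-\Delta)(c\phi-f_4)=\tfrac53\tau(d^2)+\tfrac5{12}c^2(s-1)(3-s)+O(\kappa).
\]
For a large constant \(C_0\), the maximum principle therefore yields
\begin{equation}\label{chi}
\chi:=c\phi-f_4+C_0\kappa\geq\kappa,\qquad(4-s-\Delta)\chi\geq\tau(d^2).
\end{equation}
In particular, \(f_4=o(1)\) if \(\phi\to0\). Sections~\ref{s3} and~\ref{s4} treat the case \(\lim\phi>0\).

\section{A trace obstruction}\label{s3}

We show that \(h\) cannot be close to a field of bounded trace norm, and deduce that \(s\to3\).

Regard a map \(a\) into \(\mathbb R^{n+2}\otimes V\) as a matrix with \(n+2\) rows. The new index in \(Da\) counts as a column index. Put
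\[
|a|_{(\delta)}=\inf\{|a'|+\delta|a''|_1:a=a'+a''\}.
\]
A bounded sequence \(a\) is \emph{thin} if \(\lim_{\delta\to0}\limsup_n\int|a|_{(\delta)}^2=0\). Equivalently, for large \(n\) it can be approximated in \(L^2\), to any given accuracy, by fields of bounded rank. Let \(\cN\) be the class of tame \(a\) such that \(a\) and \(Da\) are thin.

\begin{lemma}\label{thin}
The class \(\cN\) is preserved by \(P_t\) and by \(D\).
\end{lemma}

\begin{proof}
Convexity gives \(|P_ta|_{(\delta)}\leq P_t|a|_{(\delta)}\). Also \(DP_ta=\mathbb E[Da(y_t)W_t]\), where the damped parallel transport \(W_t\) has operator norm at most \(e^{st}\). So \(|DP_ta|_{(\delta)}\leq e^{st}P_t|Da|_{(\delta)}\), which settles \(P_t\).

We must show that \(D^2a\) is thin. Let \(b=Da\), and let \(b_\delta\) be the point nearest to \(b\) in the convex set \(\{|\cdot|_{\op}\leq\delta\}\). Then \(|Db_\delta|^2\leq\langle Db_\delta,Db\rangle\) almost everywhere, so \(\|Db_\delta\|^2\leq\|b_\delta\|\,\|\Delta b\|\). This is small for small \(\delta\), because \(b\) is thin.

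The matrix \(b-b_\delta\) is supported on the \(N\leq C\delta^{-2}\) pairs of singular vectors of \(b\) with singular value at least \(\delta\). Its derivative vanishes on the complementary block. Up to a small error and a field of bounded rank, \(D^2a\) therefore equals
\[
T_{i,\beta kl}=\sum_{\alpha\leq N}M^\alpha_{il}r^\alpha_{\beta k},
\]
where \(\beta\) is the index in \(V\), the \(r^\alpha\) are orthonormal, and \(|M^\alpha|\leq C\). The part of \(D^2a\) that is skew in \(k,l\) is \(b\) times a bounded operator, so it is thin.

Given \(\delta'>0\), we may thus multiply on the left by a projection of bounded corank so that, up to small errors, \(D^2a\) equals \(T\) and is symmetric in \(k,l\), while \(|M^\alpha|_{\op}\leq\delta'\). The inner product of \(T\) with its transpose in \(k,l\) is at most \((N\delta')^2\). Taking \(\delta'\ll\delta^2\) shows that the projected \(D^2a\) is small.
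\end{proof}

Fix a large constant \(\Lambda\) and put \(G=(2\Lambda-\Delta)^{-1}\). The next proof is modelled on expansions of a variance in iterated gradients; compare \cite{Le}.

\begin{lemma}\label{resolvent}
For \(a\in\cN\) and \(\theta>0\), there is \(b\in\cN\) with \(\int|G(aa^*)-bb^*|_1\leq\theta\).
\end{lemma}

\begin{proof}
Let \(\mathcal Ra=(e^{-\Lambda t}P_ta)_{t>0}\), with \(t\) as a further column index, integrated against \(dt\). Integration in \(t\) gives
\[
(2\Lambda-\Delta)\bigl(\mathcal Ra\,(\mathcal Ra)^*\bigr)=aa^*-2\,D\mathcal Ra\,(D\mathcal Ra)^*.
\]
With \(a_0=a\) and \(a_{k+1}=\sqrt2\,D\mathcal Ra_k\), it follows that
\[
G(aa^*)=\sum_{k<N}\mathcal Ra_k(\mathcal Ra_k)^*+G(a_Na_N^*).
\]
The spectral theorem and \eqref{heat} give
\[
\|a_{k+1}\|\leq\|a_k\|,\qquad\|Da_{k+1}\|^2+(\Lambda-2s)\|a_{k+1}\|^2\leq\|Da_k\|^2.
\]
Hence \(\|a_N\|^2\leq C/N\), which controls the last term. The \(k\)th summand is the integral of \(b_tb_t^*\) over \(t\in(0,\infty)^{k+1}\), where
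\[
b_t=2^{k/2}e^{-\Lambda\sum t_i}P_{t_k}D\cdots DP_{t_0}a\in\cN.
\]
By Lemma~\ref{tame}, \(\|b_t\|+\|\partial_tb_t\|\leq C_ke^{-\Lambda\sum t_i}\). So the integral is approximated by finite Riemann sums, uniformly in \(n\). We obtain \(b\) by placing their terms side by side.
\end{proof}

\begin{proposition}\label{onepoint}
If \(\lim\phi>0\), then \(s\to3\) and \(\min\chi\to0\).
\end{proposition}

\begin{proof}
Otherwise, along a subsequence,
\[
\gamma:=c^2-\tr\bigl(h^2(h-c)^2\bigr)=\chi+\tfrac12c^2(3-s)+O(\kappa)
\]
has a positive lower bound. For \(b=(\lambda-c)^2\geq0\), the right side of \eqref{basic} is \((\gamma+s/n)h+\frac13\nabla^2f_3\) plus a tensor of bounded trace norm. At a maximum point of \(|h|_{(\kappa)}\), pair \eqref{basic} with a supporting functional of this norm, extended by radial parallel transport. The left side becomes nonpositive, so \(|h|_{(\kappa)}\leq C\kappa\) everywhere. Thus \(\nu\in\cN\), and for each fixed \(\delta>0\),
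\begin{equation}\label{tail}
\sum_{|\lambda_i|\leq\delta}\lambda_i^2\leq C\delta+o(1),\qquad\sum_{|\lambda_i|>\delta}|\lambda_i|\leq C+o(1).
\end{equation}
Let \(\mu\) be a weak limit of the measures \(\int\sum\lambda_i^2\delta_{\lambda_i}\). Then \(\int|\lambda|^{-1}d\mu<\infty\).

Let \(a=(\nu,D\nu,D^2\nu)\in\cN\) and \(\theta>0\). Two applications of Lemma~\ref{resolvent} give a measurable field \(Z_0\) of orthogonal projections of \(\mathbb R^{n+2}\), of rank at most \(N=N(\theta)\), with \(\int\langle1-Z_0,G^2(aa^*)\rangle\leq\theta\) for large \(n\). Put \(Z=(2\Lambda G)^2Z_0\). Then \(0\leq Z\leq1\), \(\tr Z\leq N\), and
\begin{equation}\label{capture}
\int\langle1-Z,aa^*\rangle\leq C\theta.
\end{equation}
The operator \(\cM=\dv(h\nabla\,\cdot)-\frac\phi{s-1}\Delta\) is self-adjoint, and \(\dv h=0\). Applying \eqref{heat} to \(Z_0\), and to \(\langle Z_0v,v\rangle\) for constant unit vectors \(v\), gives
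\begin{equation}\label{MZ}
|\cM Z|\leq C\sqrt N,\qquad|\cM Z|_{\op}\leq C.
\end{equation}

We compute \(\int\langle\cM h,Z\rangle\) in two ways. With \(Q_{kl}=\sum h_{ijk}h_{ijl}\), \eqref{basic} and the structure equations give
\[
\cM h=-Q+sh^2-2(h^4-f_4\nu\nu^*)+\frac{2\phi}{s-1}(h^3-f_3\nu\nu^*)+o(1).
\]
The explicit terms have total trace \(s\). Each is a product of two bounded matrices, the first being \(\nu\), \(h\) or \(\nabla h=D^2\nu+\nu\otimes h^2+o(1)\). By \eqref{capture} and the Cauchy--Schwarz inequality,
\[
\int\langle\cM h,Z\rangle=s+O(\sqrt\theta)+o(1).
\]

On the other hand, let \(h'=h-h(1-h^2/s)^k\), a polynomial divisible by \(h^3\). Then \(\cM h'\) is a sum of products beginning with \(h\) or \(Dh\), and of their transposes. Also \(\int\tr\cM h'=0\). Hence \(|\int\langle\cM h',Z\rangle|\leq C_k\sqrt\theta\). By \eqref{tail} and \eqref{MZ},
\[
\limsup_n\Bigl|\int\langle h-h',\cM Z\rangle\Bigr|\leq C\sqrt{N\delta}+C\int(1-\lambda^2/\lim s)^k\,\frac{d\mu}{|\lambda|}.
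\]
Let \(\delta\to0\), then \(\theta\to0\), then \(k\to\infty\). We obtain \(\lim s=0\), contrary to \eqref{standing}.
\end{proof}

\section{Uniform clustering of the principal curvatures}\label{s4}

We continue to assume \(\lim\phi>0\), and we improve \(\min\chi\to0\) to \(\max\chi\to0\). Since \(s\to3\), \eqref{chi} gives \(\Delta\chi\leq2\chi\), so Lemma~\ref{interp} applies. Put \(r(\lambda)=\lambda^2(\lambda-c)\) and \(r=r(h)\).

\begin{lemma}\label{cluster}
We have \(\tau(d^2)\prec\chi\) and \(hr,\nabla r\prec\chi^{1/2}\).
\end{lemma}

\begin{proof}
Lemma~\ref{interp} with \(u=\chi\) gives \(\nabla f_4,\nabla^2f_4,\Delta f_4\prec\chi\). Hence \(\tau(d^2)\prec\chi\). Up to \(O(\chi)\) we have \(s=3\), \(\phi=2c\) and \(f_4=2c^2\), so \eqref{moments} gives \(\tau(d),\tau(\sigma_2)\prec\chi\). Let \(\omega=\tr(h^2r)=f_5-cf_4\). Up to \(O(\tau(|d\sigma_2|))\) and terms \(\prec\chi\), the last two identities in \eqref{moments} become
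\begin{equation}\label{reduced}
\tau(\sigma_3)=3\omega,\qquad2\tau(\sigma_2^2)=\tau(d\sigma_3).
\end{equation}
For each triple of principal curvatures,
\begin{equation}\label{triple}
r(\lambda_i)=\sigma_3+d\lambda_i^2-\sigma_2\lambda_i,\qquad r[\lambda_i,\lambda_j]=d(\lambda_i+\lambda_j)-\sigma_2.
\end{equation}

Suppose \(\tau(\sigma_3^2)\prec\chi^{2\alpha}\) with \(0\leq\alpha\leq\frac12\), and put \(\beta=\frac14+\frac\alpha2\). Then \(\tau(\sigma_2^2)\prec\chi^{2\beta}\) by \eqref{reduced}. Since \(\nabla_kr_{ij}=r[\lambda_i,\lambda_j]h_{ijk}\), we get \(\nabla r\prec\chi^\beta\), and hence \(\nabla^2r\prec\chi^\beta\). The Ricci identity for \(r\) now gives
\[
2s\,|h(r-\omega/s)|^2=\sum_{i,j}\lambda_i^2\lambda_j^2\bigl(r(\lambda_i)-r(\lambda_j)\bigr)^2\prec\chi^{2\beta}.
\]
By \eqref{triple}, the sum of \(\lambda(r(\lambda)-\omega/s)\) over a triple is \(c(\sigma_3-\omega/s)+O(|d|+|\sigma_2|)\). Thus \(\tau((\sigma_3-\omega/s)^2)\prec\chi^{2\beta}\), and so \(\tau(\sigma_3)-(s-1)\omega\prec\chi^\beta\). Comparison with \eqref{reduced} gives \(\omega\prec\chi^\beta\). Therefore \(hr\prec\chi^\beta\) and \(\tau(\sigma_3^2)\prec\chi^{2\beta}\). Starting from \(\alpha=0\) and iterating, the exponent tends to \(\frac12\).
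\end{proof}

Consider the region \(\chi\leq\delta_0\), for a small constant \(\delta_0\). There each \(\lambda_i\) is close to \(c\) or to \(0\). Let \(TM=E_1\oplus E_0\) be the corresponding splitting, with projections \(\Pi\) and \(\Pi_0\), and let \(m=\dim E_1\). At a minimum point of \(\chi\) we have \(f_3=mc^3+o(1)\). Hence \(m\geq1\) may be assumed independent of \(n\), and
\begin{equation}\label{mc}
mc^2\to2.
\end{equation}
Since \(f_3\) is close to \(c^3\dim E_1\), the value of \(m\) is the same throughout the region.

Indices \(a,b\) will refer to \(E_1\). Put \(h_0=h\Pi_0\), \(q=(h-c)\Pi\) and \(w=\tr q\), so that \(h_{abk}=\nabla_kq_{ab}\). For \(\vartheta\) analytic near \(\{0,c\}\), Cauchy's formula shows that \(\vartheta(h)\) has bounded derivatives of every positive order. For suitable such \(\vartheta\) and \(\vartheta_1\),
\[
q=\vartheta(h)hr,\qquad\Pi=c^{-3}h^3+\vartheta_1(h)\,r\,r'(h).
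\]
The second identity gives \(\nabla w=\frac14c^{-3}\nabla f_4+\langle\vartheta_1(h)r,\nabla r\rangle\). Lemmas~\ref{cluster} and~\ref{interp} therefore yield
\begin{equation}\label{orders}
q,\nabla q\prec\chi^{1/2},\qquad|h_0|_{\op},\,r\prec\chi^{1/6},\qquad\nabla w,\nabla^2w\prec\chi^{2/3}.
\end{equation}

Let \(U=(c-h_0)^{-1}\Pi_0\) and \(A=ch_0U\). For an exact Euclidean tube, \(A\) would be the shape operator of its core. We have \(\chi+\frac13mc^4=\sum(\frac43c\lambda_i^3-\lambda_i^4)+o(1)\), and each summand is at most \(\frac13c^4\). Since \(h_0\leq A\) and \(h_0^4\geq\frac12A^4\), it follows that
\begin{equation}\label{odd}
\chi\leq\tfrac43c\tr A^3-\tfrac12\tr A^4+o(1).
\end{equation}

\begin{proposition}\label{uniform}
If \(\lim\phi>0\), then \(\max\chi\to0\).
\end{proposition}

\begin{proof}
Suppose not. By connectedness, for any small fixed \(\delta_1>0\) there are points \(p\) with \(\chi(p)=\delta_1\). Wang's Harnack inequality \cite{Wa} states that
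\[
(P_tu)^2(p')\leq P_t(u^2)(p)\exp\bigl(C\operatorname{dist}(p,p')^2/t\bigr)\qquad(0<t\leq1),
\]
with \(C\) depending only on a lower Ricci bound. Since \(|P_t\chi-\chi|\leq Ct\) and \(P_t\chi^2\leq C\chi\), we can choose \(\delta_1\) so that \(\chi\leq\delta_0\) on the ball of radius \(10\pi/c\) about \(p\).

\emph{Step 1: the fibre through \(p\).} Let \(W=E_0(p)\) and \(V=E_1(p)\oplus\mathbb R\nu(p)\), with constant projections \(\pi_W,\pi_V\). Let \(L\) be the component through \(p\) of the level set of \(\pi_W(x-\nu/c)\). The differential of this map is \(\pi_W(1-h/c)\). As long as \(\alpha=|\Pi_0-\pi_W|\) is small, \(L\) is thus an \(m\)-dimensional submanifold with bounded derivatives of all orders, and its unit tangent vectors satisfy
\[
|\Pi_0v|\leq C\alpha|q|,\qquad|D_v\Pi_0|\leq C(|\nabla q|+|\Pi_0v|).
\]
By continuity, \(\alpha\) stays small up to distance \(10\pi/c\) in \(L\). There the map \(\xi=\pi_V\nu/|\pi_V\nu|\) into \(\sphere^m\) is nearly a local homothety with ratio \(c\). If \(m\geq2\), path lifting shows that \(L\) is closed and \(\xi\) is a diffeomorphism. If \(m=1\), we replace \(L\) by an arc through \(p\) on which \(\xi\) makes one full turn.

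Put \(\delta=\max_L\chi\in[\delta_1,\delta_0]\). Below, \(\prec\delta^\beta\) refers to estimates on \(L\) with constants independent of \(\delta\). By Landau--Kolmogorov interpolation, such estimates pass to derivatives along \(L\), in any norm. Hence
\[
\Pi_0-\pi_W\prec\delta^{1/2},\qquad\Pi_{TL}-\Pi\prec\delta,\qquad|A|_{\op},|h_0|_{\op}\prec\delta^{1/6},
\]
together with their derivatives along \(L\). In particular, the \(E_0\)-block \(T_a\) of \(\nabla_ah\) has \(|T_a|_{\op}\prec\delta^{1/6}\). The mean curvature vector of \(L\) in \(M\) is \(U\nabla w\) up to an error \(\prec\delta\). By \eqref{orders}, \(\Delta_Lu-\sum_a\nabla_a\nabla_au\prec\delta^{2/3}\) for every map \(u\) with bounded first and second derivatives.

\emph{Step 2: an eigenvalue equation.} With \(\mu=\sum_a\lambda_a^2\), we claim that
\begin{equation}\label{eigen}
(\Delta_L+\mu)\nu\prec\delta^{2/3},\qquad(\Delta_L+\mu)A\prec\delta^{2/3}.
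\end{equation}
The first follows from \(\sum_a\nabla_a\nabla_a\nu=\nabla w-\mu\nu+O(\kappa)\). For the second, differentiate \((1-\Pi_0)A=0\) twice along \(L\). This gives \((1-\Pi_0)\Delta_LA\prec\delta^{1/2+1/6}\), so only the \(E_0\)-block matters. Since \(A=c^2U-c\Pi_0\), that block of \(\sum_a\nabla_a\nabla_aA\) is
\[
c^2U\sum_a(\nabla_a\nabla_ah+2T_aUT_a)U+O(|\nabla q|^2).
\]
Apply \eqref{basic} with \(b=1\) near \(c\) and \(b=0\) near \(0\). The \(E_0\)-block of \(\sum_a\nabla_a\nabla_ah\) is that of
\[
\nabla^2w-2\sum_aT_a(\lambda_a-h_0)^{-1}T_a-\mu h_0+\tr(h\Pi)h_0^2+O(\kappa).
\]
The terms quadratic in \(T_a\) cancel up to \(O(|q|\max_a|T_a|_{\op})\). Since \(\tr(h\Pi)=\mu/c+O(|q|)\), the two terms in \(h_0\) contribute \(-\mu A+O(|q||h_0^2|)\). This proves \eqref{eigen}.

\emph{Step 3: parity.} For \(m\geq2\), the operator \(\Delta_L+\mu\) is a small perturbation of \(c^2(\Delta_{\sphere^m}+m)\), whose kernel consists of the linear functions. Choose a linear matrix-valued function \(\ell\) so that \(A-\ell(\pi_V\nu)\) is orthogonal to this kernel. Then \eqref{eigen}, the \(H^2\)-estimate on \(\sphere^m\) and interpolation give \(A-\ell(\pi_V\nu)\prec\delta^{2/3}\). For \(m=1\), the same holds if \(\ell\) matches the Cauchy data at \(p\).

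As \(1-|\pi_V\nu|\prec\delta\), we conclude that \(B=A(\xi)+A(-\xi)\prec\delta^{2/3}\). Add \eqref{odd} at a maximum point of \(\chi|_L\) and at its antipode:
\[
\delta\leq4c|A^2||B|-\tfrac12|A^2|^2+C|B|^2+o(1)\leq C|B|^2+o(1)\leq C\delta^{5/4}+o(1).
\]
For small \(\delta_0\), this contradicts \(\delta_1\leq\delta\leq\delta_0\).
\end{proof}

\section{Exact rigidity}\label{s5}

We are left with two cases.
\begin{itemize}
\item[(I)] \(\phi\to0\) and \(|h^2|=o(1)\). Here we put \(\Pi=0\).
\item[(II)] \(s\to3\), \(mc^2\to2\), the projection \(\Pi\) is tame, and \(q\), \(h_0^2\) and \(\tau(d^2)\) are \(o(1)\).
\end{itemize}
We show that in both cases \(M\) is isoparametric for large \(n\).

Near the cone over \(M\), use the coordinates \(\mathbf x=\rho x+t\nu\), and put \(R=|\mathbf x|^2/n=\rho^2+t^2/n\). We identify a function homogeneous of degree \(a\) with its Taylor series in \(t\) at \(\rho=1\), where \(\partial_\rho=a-t\partial_t\). \emph{All statements about series are meant coefficient by coefficient.} The Euclidean gradient and Laplacian are
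\begin{equation}\label{ambient}
\begin{aligned}
\bn&=(1+th)^{-1}D+\nu\partial_t+\tfrac xn\partial_\rho,\\
\bd&=\partial_t^2+\tfrac1n\partial_\rho^2+\cH\partial_t+(1-\tfrac tn\cH)\partial_\rho+J^{-1}\dv\bigl(J(1+th)^{-2}\nabla\,\cdot\bigr),
\end{aligned}
\end{equation}
where \(J=\det(1+th)\) and \(\cH=\tr(h(1+th)^{-1})\). Both preserve tameness, because \(\dv h^k=\sum_{j=1}^kh^{k-j}\nabla f_j/j\). Up to \(o(1)\), \(\cH\) equals \(-st\) in case (I) and \(-t-2t/(1+ct)\) in case (II).

Let \(g=1+\lim s\). We first check that \(g\) is an integer in case (I). The function \(F=g^{-1}\sqrt n\operatorname{Im}(\rho+it/\sqrt n)^g\) satisfies \(|\bn F|^2=R^{g-1}\) and \(\bd F=o(1)\). Applying \(\bd^k\) and Lemma~\ref{interp} gives \(|\bn^{k+1}F|^2=(g-1)\cdots(g-k)+o(1)\) for every \(k\). These products must be nonnegative. Thus \(g\in\{3,4\}\) in both cases.

We now adjust \(c\) by \(o(1)\) and, following M\"unzner's construction \cite{Mu}, define
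\[
\begin{aligned}
g=3:&\quad F=\rho^2t-\tfrac{t^3}{3n},&&\cP=\lambda^3-\tfrac3n\lambda,\\
g=4:&\quad F=\rho^3t-\tfrac{\rho t^3}n+\tfrac c2\rho^2t^2,&&\cP=\lambda^4-c\lambda^3-\tfrac6n\lambda^2+\tfrac cn\lambda+\tfrac1{n^2}.
\end{aligned}
\]
In case (I), take \(c=0\) if \(g=3\) and \(c=\phi/(s-1)\) if \(g=4\). In case (II), put \(c_1=\frac1m\int\tr(h\Pi)\) and determine \(c=c_1+O(1/n)\) by \(\cP(c_1)=0\). In that case we also redefine \(q=(h-c_1)\Pi\), so that \(w=\tr q\) has mean zero. Direct computation gives
\begin{equation}\label{eik}
|\bn F|^2=R^{g-1}+2cRF.
\end{equation}

Put \(\Phi_k=\bn^kF\) and \(\eta=\bd F-cR=\sum\eta_jt^j\). By \eqref{ambient}, \(\eta\) is \((-t)^g\cP(-1/t)\cH\) plus a polynomial with constant coefficients. Moreover,
\begin{equation}\label{eta}
\eta=o(1),\qquad\eta_0=0,\qquad\eta_1=g-1-s,\qquad\eta_2=f_3-(s-1)c.
\end{equation}
The Hessian \(\Phi_2\) has tangential block \((F_th+F_\rho/n)(1+th)^{-1}\), and its other entries have degree at most \(g-2\) in \(t\). Hence, for \(j\geq g-1\),
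\begin{equation}\label{hess}
[t^j]\Phi_2=(-1)^jh^{j+1-g}\cP(h),\qquad\eta_j=(-1)^j\tr\bigl(h^{j+1-g}\cP(h)\bigr).
\end{equation}

Apply \(\bd^g\) to \eqref{eik}, using
\[
\bd^g|\bn F|^2=\sum_{i+j+k=g}\frac{2^kg!}{i!j!k!}\langle\bn^{k+1}\bd^iF,\bn^{k+1}\bd^jF\rangle.
\]
Substitute \(\bd F=cR+\eta\). Since \(R\) is quadratic, the only surviving term free of \(\eta\) has \(i=j=0\). We obtain
\begin{equation}\label{master}
2^g|\Phi_{g+1}|^2+2\cD\eta=\mathcal B(\eta,\eta),\qquad
\cD=\sum_{i=1}^g(-1)^{i-1}\binom gi\bd^{g-i}X\bd^{i-1}.
\end{equation}
Here \(X=\bn F\cdot\bn-cR\), and \(\mathcal B\) is bilinear in the derivatives \(\bn^k\bd^i\eta\). In particular, \(\Phi_k=o(1)\) for \(k>g\).

For \(g=4\), differentiate \eqref{eik} six times, and then four times, in a fixed unit direction. After polarization we find
\begin{equation}\label{flat}
\Phi_4(v,v',v'',\cdot)=o(1),\qquad\Phi_3(v,v',\cdot)=o(1)
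\end{equation}
on \(M\), uniformly in unit vectors \(v,v',v''\).

We measure the defect of \(F\) by
\[
\cE=\sum_{k=g+1}^{2g+1}\bigl\|\Phi_k|_{t=0}\bigr\|+\sum_{j\leq g}\|\eta_j\|_{H^g}.
\]
If \(\cE=0\), then \(\cP(h)=0\) by \eqref{hess}, and \(M\) is isoparametric. \emph{For the rest of this section we assume \(\cE>0\) along the sequence.}

Let \(\cO\) consist of the sequences, or series, that are \(O(\cE)\) in every \(H^k\). Write \(u\equiv v\) if \(u-v\) is \(o(\cE)\) in every \(H^k\). For elements of \(\cO\) it suffices to check this in \(L^2\), by Lemma~\ref{tame} and interpolation.

\begin{lemma}\label{apriori}
We have \(\eta\in\cO\), and \(\Phi_k\in\cO\) for all \(k>g\).
\end{lemma}

\begin{proof}
Apply \(\bn^l\) to \eqref{eik} with \(l\geq2g-1\). Every term contains some \(\Phi_i\) with \(i>g\), so \(\bn F\cdot\bn\Phi_l\) is linear in \(\Phi_{g+1},\dots,\Phi_l\), with bounded coefficients. Also \(\partial_t\Phi_i=\Phi_{i+1}(\nu,\cdot)\). Thus \((\Phi_{g+1},\dots,\Phi_l)\) solves a linear differential equation in \(t\), and each of its coefficients is bounded by a multiple of its value at \(t=0\).

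Suppose \(\Phi_{g+1},\dots,\Phi_k\) are \(O(\cE)\) in \(L^2\), as they are for \(k=2g+1\). Then \(\bn^l\eta\) is \(O(\cE)\) in \(L^2\) for \(l\leq k-2\). For \(l\leq g\), this follows from \eqref{hess} and the definition of \(\cE\). For \(l>g\), it follows from \(\bn^l\eta=\bd\Phi_l\), since the coefficients of \(\bd\) are bounded from \(H^2\) to \(L^2\). Hence each \(\eta_j\) is \(O(\cE)\) in \(H^{k-2}\).

At \(t=0\), \(\bn^k\eta\) involves only the \(D^i\eta_j\) with \(i+j\leq k\). As \(\eta_0\) and \(\eta_1\) are constant, it is \(O(\cE)\) in \(L^2\). The equation \(\bd\Phi_k=\bn^k\eta\) at \(t=0\) now bounds \(\Delta\Phi_k\), hence \(D\Phi_k\), hence \(\Phi_{k+1}\). Induction finishes the proof.
\end{proof}

Let \(u\in\cO\), and let \(B\) be tame with \(|B|_{\op}=o(1)\). Then \(B\nabla u\equiv0\). Also \(v=\dv(B\nabla u)\equiv0\), because \(v\in\cO\) and \(\|v\|^2=-\int\langle B\nabla u,\nabla v\rangle\). Consequently, on elements of \(\cO\) of degree \(a\), we have \(\bd\equiv a+\cL\), where
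\begin{equation}\label{limit}
\begin{aligned}
\text{(I)}\quad&\cL=\partial_t^2-gt\partial_t+\Delta,&&X\equiv\partial_t,\\
\text{(II)}\quad&\cL=-2N+\Delta_0+Y,&&X\equiv c(N-1).
\end{aligned}
\end{equation}
In case (II) we have put \(\varrho=1+c_1t\), \(N=\varrho\partial_\varrho\), and
\[
\Delta_0=\dv(\Pi_0\nabla\,\cdot),\qquad\Delta_1=\dv(\Pi\nabla\,\cdot),\qquad Y=c^2\partial_\varrho^2+2\varrho^{-1}\partial_\varrho+\varrho^{-2}\Delta_1.
\]
The quadratic terms in \eqref{master} are \(\equiv0\), so
\begin{equation}\label{linear}
\cD\eta\equiv0.
\end{equation}
To evaluate \(\cD\), note that \(\eta\) has degree \(g-2\), that \(X\) raises the degree by \(g-2\), and that \(\bd\) lowers it by \(2\). Put \(p(z)=\prod_{i=1}^{g-1}(z+g+2i)\). Expanding the sum in \eqref{master}, a summand \(X'\) of \(X\) contributes
\begin{equation}\label{symbol}
\begin{aligned}
&X'p(\cL)&&\text{if }\cL X'=X'(\cL+g),\\
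&X'\cL(\cL+2)(\cL+6)&&\text{if }\cL X'=X'\cL\text{ and }g=4.
\end{aligned}
\end{equation}

\begin{lemma}\label{poly}
\textup{(a)} If \(h\cP(h)\equiv0\), then each \(\Phi_k\), \(k>g\), is \(\equiv\) a polynomial in \(t\).

\textup{(b)} If \(u\in\cO\) has negative degree of homogeneity, is \(\equiv\) a polynomial in \(t\), and satisfies \(\bd u\equiv0\), then \(u\equiv0\).
\end{lemma}

\begin{proof}
(a) Let \(G_{j,k}=\partial_t^j\Phi_k|_{t=0}\), which is \(\Phi_{j+k}\) with \(\nu\) in \(j\) slots. We show by induction on \(k\geq2\) that \(G_{j,k}\equiv0\) for all large \(j\). The case \(k=2\) is \eqref{hess}.

The components of \(G_{j,k+1}\) with \(\nu\) or \(\bar x\) in a slot are \(\equiv0\), by the induction hypothesis and Euler's identity. For tangent \(e\),
\begin{equation}\label{step}
0\equiv D_eG_{j,k}=G_{j,k+1}(e,\cdot)+jG_{j-1,k+1}(he,\cdot).
\end{equation}
This disposes of the components with a slot in \(\ker\Pi\), and so of case (I).

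In case (II), let \(G_j\) be the restriction of \(G_{j,k+1}\) to \(E_1\). Then \eqref{step} gives \(G_j+jcG_{j-1}\equiv0\). Differentiate \eqref{eik} \(j-1\) times along \(\nu\) and \(k+1\) times along \(E_1\). By \eqref{flat}, and since \(\Phi_2=c+o(1)\) on \(E_1\oplus\mathbb R\nu\), we get \(G_j+(j+k-1)cG_{j-1}\equiv0\). Hence \(G_{j-1}\equiv0\).

(b) Let \(a<0\) be the degree, and let \(v\) be the coefficient of the highest power, \(t^i\) or \(\varrho^i\). By \eqref{limit}, \((a-gi+\Delta)v\equiv0\) or \((a-2i+\Delta_0)v\equiv0\). Thus \(v\equiv0\), and we descend on \(i\).
\end{proof}

\begin{proposition}\label{caseI}
In case \textup{(I)}, \(h\cP(h)\equiv0\) and \(\eta\equiv0\).
\end{proposition}

\begin{proof}
Since \(\cP(h)\in\cO\) and \(|h^2|=o(1)\), we have \(h\cP(h)\equiv0\), and \(\eta_j\equiv0\) for \(j>g\). Equation \eqref{linear} reads \(\partial_tp(\cL)\eta\equiv0\). For \(j\geq3\), every factor of \(p(\Delta-gj)\) is at most \(-2\). Descending on \(j\) gives \(\eta_j\equiv0\) for \(j\geq3\). Since \(\eta_1\) is constant and \(p(-g)\neq0\), we then get
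\begin{equation}\label{eta2}
\eta\equiv\eta_2t^2,\qquad p(\Delta-2g)\eta_2\equiv0.
\end{equation}
It suffices to show that \(\eta_2\) is \(\equiv\) a constant. Indeed, \(p(-6)\neq0\) for \(g=3\), and \(\int\eta_2=0\) for \(g=4\).

Let \(H=t^2-1/g\), so that \(\cL H=-2gH\). The polynomial \(p(z-2g)\) has its roots in \([2-g,g-2]\). It is therefore prime to \(z\pm g\) and to \(p(z)\). Applying suitable polynomials in \(\Delta\) to \(\eta_2\), we obtain tame \(\psi_0,\psi_2\in\cO\), both \(o(1)\), with
\[
(\Delta-g)\psi_2\equiv\eta_2,\qquad(\Delta+g)\psi_0\equiv\eta_2/g.
\]
Give \(\psi=\psi_2H+\psi_0\) degree \(g\), and put \(\tilde F=F-\psi\). Then \(\bd\psi\equiv\eta\) and \(\bd\tilde F\equiv cR\). Lemma~\ref{poly} gives \(\bn^{g+1}\tilde F\equiv0\). For tame \(u\), the Leibniz rule now yields
\begin{equation}\label{ad}
\sum_{i=0}^g(-1)^i\binom gi\bd^{g-i}(\bd^iu\,\bn\tilde F)
=\sum_{k=0}^g2^k\binom gk\langle\bn^ku,\bn^k\bd^{g-k}\bn\tilde F\rangle\equiv0.
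\end{equation}

By \eqref{eik}, there are constants \(\alpha=O(c)\) and \(\beta=-1/g+o(1)\) such that \(\bd(F^2+\alpha R^{g/2}F+\beta R^g)\) is a multiple of \(\eta\). Put
\[
u=\tilde F^2+\alpha R^{g/2}\tilde F+\beta R^g,\qquad\Psi=\tfrac13\tilde F^3+\tfrac\alpha2R^{g/2}\tilde F^2+\beta R^g\tilde F.
\]
Then \(\bd u\in\cO\). For \(v\in\cO\) we have \(v\bn\tilde F\equiv v\nu\) and \(\cL(v\nu)\equiv(\cL v-sv)\nu\). So \eqref{ad} shows that the tangential part of \(\bd^g(u\bn\tilde F)\) is \(\equiv0\).

Let \(\mathcal A\) denote the series with bounded constant coefficients. Since \(\cH\in\mathcal A+\cO\), the operator \(\bd\) preserves \(\mathcal A+\cO\). Now \(\bn\Psi=u\bn\tilde F+\gamma\mathbf x/n\) with \(\gamma\in\mathcal A+\cO\). The tangential part of \(\bd^g(\gamma\mathbf x/n)\) is that of \(\frac{2g}n\bn\bd^{g-1}\gamma\), which is \(\equiv0\). Hence \(D\bd^g\Psi\equiv0\).

On the other hand, the chain rule gives
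\[
\bd\Psi\equiv\gamma_0+H\eta-(3g+\cL)(H\psi)\equiv\gamma_0-8t^2\psi_2
\]
with \(\gamma_0\in\mathcal A\). Here \(\gamma_0=o(1)\), because \((3g+\cL)(t^3/3-t/g)=0\). Thus \(D\bd^{g-1}\gamma_0\equiv0\). On elements of \(\cO\) of degree \(3g-2\), we have \(\bd^{g-1}\equiv p(\cL)\). Writing \(t^2=H+1/g\), we conclude that \(Dp(\Delta)\psi_2\equiv0\).

As \(\mathrm{Ric}\geq\frac12\), the Poincar\'e inequality shows that \(p(\Delta)\psi_2\) is \(\equiv\) a constant. Also \(p(\Delta-2g)\psi_2\equiv0\) by \eqref{eta2}. The two polynomials are coprime, so \(\psi_2\), and with it \(\eta_2\), is \(\equiv\) a constant.
\end{proof}

\begin{proposition}\label{caseII}
In case \textup{(II)}, \(h\cP(h)\equiv0\) and \(\eta\equiv0\).
\end{proposition}

\begin{proof}
\emph{Step 1: \(\Delta_0\) and \(\Delta_1\) commute modulo \(\equiv\).} We have \(c\Delta_1\equiv\dv(h\nabla\,\cdot)\). For \(u,v\in\cO\), with summation over repeated indices,
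\begin{equation}\label{bracket}
\int v\,[\Delta,\dv(h\nabla\,\cdot)]u=\int h_{ijk}(u_iv_{jk}-v_iu_{jk}).
\end{equation}
Put \(B_{ijk}=h_{ijl}\Pi_{lk}\). Since \(\tau(d^2)=o(1)\), only the components of \(\nabla h\) with exactly one index in \(E_1\) survive in the limit. So
\[
h_{ijk}=B_{ijk}+B_{jki}+B_{kij}+o(1),\qquad c\nabla_k\Pi_{li}=B_{kli}+B_{kil}+o(1).
\]
By \eqref{flat}, \(B(e,\cdot,\cdot)=o(1)\) for unit \(e\). Up to \(o(\cE^2)\), therefore,
\[
\int h_{ijk}u_iv_{jk}=\int B_{jki}u_iv_{jk}=-\int(\nabla_kB_{jki})u_iv_j.
\]
In operator norm, \(\nabla_kB_{jki}\) is within \(o(1)\) of the symmetric matrix \((1-s)h\Pi+c^{-1}\Pi Q\Pi\), with \(Q\) as in Section~\ref{s3}. So \eqref{bracket} is \(o(\cE^2)\). Taking for \(v\) the commutator applied to \(u\) proves the claim.

\emph{Step 2: the form of \(\eta\).} Write \(\cP=(\lambda-c_1)\cP_0\), where \(\cP_0=\lambda^3+O(1/n)\). Since \(\cP(h)\in\cO\), both \(q\) and \(\cP_0(h_0)\Pi_0\) lie in \(\cO\). By \eqref{hess}, \(\eta_j\equiv(-c)^jw\) for \(j\geq5\). Thus
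\[
\eta\equiv w\varrho^{-1}+\sum_{i=0}^4a_i\varrho^i,\qquad a_i\in\cO.
\]
Let a prime denote the mean-free part. The contribution of \(E_1\) to \(\cH'\) is \(\equiv w\varrho^{-2}\). Since \(\cH'\in\cO\), each \((\tr h_0^j)'\) lies in \(\cO\). For \(j\geq5\) it is \(\equiv0\), because \(\tr(h_0^{j-3}\cP_0(h_0))\equiv0\). So \(\eta'\equiv\varrho\cH'\) is \(w\varrho^{-1}\) plus \(\varrho\) times a polynomial. In other words, \(a_0'\equiv0\).

\emph{Step 3: \(\eta'\equiv0\).} We compute in \(\cO/{\equiv}\), where \(c^2=2/m\). We have \(Y(\varrho^iv)=\varrho^{i-2}\mu_iv\) with
\[
\mu_i=c^2i(i-1)+2i+\Delta_1.
\]
By Step~1, \(N-1-Y/2\) commutes with \(\cL\), and \(\cL Y=Y(\cL+4)\). So \eqref{symbol} evaluates \(\cD\). On formal series in decreasing powers of \(\varrho\), conjugation by \(e^{Y/4}\) turns \(N-Y/2\) into \(N\), and \(\cL\) into \(\Delta_0-2N\). Write \(e^{Y/4}\eta=\sum b_i\varrho^i\) and \(\Lambda_i=2i-\Delta_0\). Then \eqref{linear} becomes
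\begin{equation}\label{rec}
(\Lambda_i-2)(\Lambda_i-6)\bigl[2(i-1)\Lambda_ib_i+(\Lambda_i-4)\mu_{i+2}b_{i+2}\bigr]=0.
\end{equation}
Since \(\Delta_0\leq0\), the cases \(i=4,3,2\) give \(a_4=0\), \(\Delta_0a_3=0\) and \((\Delta_0+2)a_2=0\). In particular, \(a_2\) has mean zero. By \eqref{eta}, \(\eta'\) and its first derivative vanish at \(\varrho=1\). Hence
\[
\eta'=(\varrho^{-1}-3\varrho+2\varrho^2)v_1+(\varrho^{-1}-2\varrho+\varrho^3)v_2,\qquad v_1=a_2/2,\quad v_2=a_3'.
\]
The two summands belong to the eigenvalues \(-2\) and \(0\) of \(\Delta_0\), so each satisfies \eqref{rec} separately.

For the first summand, \(b_1=-3v_1\), \(b_0=\frac12\mu_2v_1\) and \(b_{-2}=\frac1{16}\mu_0\mu_2v_1\). The case \(i=-1\) gives \(\mu_1v_1=0\), and \(i=-2\) gives \(\mu_0\mu_2v_1=0\). As \(\mu_0=\mu_1-2\) and \(\mu_2=\mu_1+2+2c^2\), we get \(v_1=0\).

For the second summand,
\[
b_1=\Bigl(\frac{\mu_3}4-2\Bigr)v_2,\quad
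b_{-1}=\Bigl(1-\frac{\mu_1}2+\frac{\mu_1\mu_3}{32}\Bigr)v_2,\quad
b_{-3}=\mu_{-1}\Bigl(\frac14-\frac{\mu_1}{16}+\frac{\mu_1\mu_3}{384}\Bigr)v_2.
\]
The cases \(i=-1,-3\) read \(8b_{-1}=6\mu_1b_1\) and \(48b_{-3}=10\mu_{-1}b_{-1}\). They reduce to
\[
(5\mu_1\mu_3-32\mu_1-32)v_2=0,\qquad\mu_{-1}\mu_1\mu_3v_2=0.
\]
At the zeros of \(\mu_1\), \(\mu_3\) and \(\mu_{-1}\), the first polynomial in \(\Delta_1\) takes the values \(-32\), \(96+192c^2\) and \(8c^2(8-5c^2)\). None vanishes, because \(c^2=2/m\neq\frac85\). Thus \(v_2=0\). We have shown that
\begin{equation}\label{const}
w\equiv0,\qquad\eta\equiv a_0+a_1\varrho+a_3\varrho^3\quad\text{with constant }a_i.
\end{equation}

\emph{Step 4: \(q\equiv0\).} Two integrations by parts and the Ricci identity give the Weitzenb\"ock formula of \cite[Lemma~2.2]{GTYZ}, which here reads
\[
\int\Bigl(|q|^2+\sum\nabla_kq_{ij}\nabla_jq_{ik}\Bigr)=\int\Bigl(|\dv q|^2+\frac{w^2}n+\langle h,q\rangle^2\Bigr).
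\]
Write \(\nabla_kq_{ij}=q[\lambda_i,\lambda_j]h_{ijk}\). The terms of the sum with zero, one or three indices in \(E_1\) are nonnegative. Those with two are \(O(|q||\nabla q|^2)\), and integrate to \(o(\cE^2)\).

On the right, \(\langle h,q\rangle=c_1w+|q|^2\equiv0\). From \(q=q\Pi\) we get \(\dv q=\Pi\nabla w+q\dv\Pi+O(|q||\nabla q|)\). Expanding in \(\lambda_j\) and using \(\nabla f_1=\nabla f_2=0\),
\[
(\dv\Pi)_a=\sum_{e_j\in E_0}\frac{h_{jja}}{\lambda_a-\lambda_j}=O(|\nabla q|+|h_0^2|)=o(1).
\]
Hence \(\|q\|=o(\cE)\). As \(|h_0|_{\op}=o(1)\), it follows that \(h\cP(h)\equiv0\).

\emph{Step 5: the constants.} By Lemma~\ref{poly}(a) and \eqref{limit}, the series \(\varrho^2\bn^6\eta=\varrho^2\bd\Phi_6\) is \(\equiv\) a polynomial in \(\varrho\). On the other hand, \eqref{const} gives
\[
\eta\equiv R\,(a_0+a_1\Theta^{1/2}+a_3\Theta^{3/2}),\qquad\Theta=1+2cF/R^2.
\]
Let \(e\in E_1\) be a unit vector. By \eqref{flat}, the Taylor series of \(\Theta\) on the plane \(x+t\nu+ye\) is \(\varrho^2+c^2y^2+o(1)\). Therefore, up to \(o(\cE)\) in \(L^2\),
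\[
\bn^6\eta(e,\dots,e)=45c^6(a_1\varrho^{-5}-a_3\varrho^{-3}).
\]
This forces \(a_1\equiv a_3\equiv0\). Finally \(a_0\equiv0\), because \(\eta_0=0\).
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{s6}

It remains to apply the preceding sections to a sequence of counterexamples.

\begin{proof}
Suppose that no \(\varepsilon\) and \(n_0\) exist. Then there is a sequence of closed connected two-sided minimal hypersurfaces, none of them isoparametric, with \(n\to\infty\), constant \(S\leq(3+o(1))n\), and oscillation of \(f_3\) equal to \(o(n^{3/2})\). Simons' identity \(|\nabla h|^2=S(S-n)\) excludes \(S\leq n\). By \cite{YC}, \(S\geq\frac43n\). After dilation, \eqref{standing} holds.

If \(\phi\to0\), then \eqref{chi} puts us in case (I). Otherwise Propositions~\ref{onepoint} and~\ref{uniform}, Lemma~\ref{cluster} and \eqref{mc} put us in case (II). Since no member of the sequence is isoparametric, \(\cE>0\).

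Propositions~\ref{caseI} and~\ref{caseII} give \(h\cP(h)\equiv0\) and \(\eta\equiv0\). For \(k>g\), the series \(\Phi_k\) has degree \(g-k<0\) and satisfies \(\bd\Phi_k=\bn^k\eta\equiv0\). Lemma~\ref{poly} yields \(\Phi_k\equiv0\). Every term in the definition of \(\cE\) is therefore \(o(\cE)\), a contradiction.

This proves the first assertion. The second follows because a minimal isoparametric hypersurface with \(g\) distinct principal curvatures has \(S=(g-1)n\).
\end{proof}

\begin{thebibliography}{99}
\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and Geometry of Markov Diffusion Operators}, Springer, 2014.
\bibitem{Ch} S. Chang, \emph{On minimal hypersurfaces with constant scalar curvatures in \(S^4\)}, J. Differential Geom. 37 (1993), 523--534.
\bibitem{Che} R. Chen, \emph{An improved second pinching theorem for minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2609.17586.
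\bibitem{CLWY} Q.-M. Cheng, F. Li, G. Wei and J. Yin, \emph{An improved result on Chern conjecture}, arXiv:2610.05276.
\bibitem{CWY} Q.-M. Cheng, G. Wei and T. Yamashiro, \emph{The second gap of the scalar curvature of complete minimal hypersurfaces}, Comm. Anal. Geom. (2025).
\bibitem{CDK} S. S. Chern, M. do Carmo and S. Kobayashi, \emph{Minimal submanifolds of a sphere with second fundamental form of constant length}, in Functional Analysis and Related Fields, Springer, 1970, 59--75.
\bibitem{EL} K. D. Elworthy and X.-M. Li, \emph{Formulae for the derivatives of heat semigroups}, J. Funct. Anal. 125 (1994), 252--286.
\bibitem{GTYZ} J. Q. Ge, H. X. Tan, W. J. Yan and Y. H. Zhang, \emph{The second gap and rigidity in Chern's conjecture with constant cubic trace}, arXiv:2609.27661.
\bibitem{Gu} S. Guan, \emph{The second gap for minimal hypersurfaces in the unit sphere with constant cubic trace}, arXiv:2609.26852.
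\bibitem{HXZ} C. He, H. Xu and E. Zhao, \emph{Classification of closed minimal hypersurfaces with constant scalar curvature in \(\sphere^5\)}, arXiv:2603.01181.
\bibitem{La} H. B. Lawson, \emph{Local rigidity theorems for minimal hypersurfaces}, Ann. of Math. 89 (1969), 187--197.
\bibitem{Le} M. Ledoux, \emph{L'alg\`ebre de Lie des gradients it\'er\'es d'un g\'en\'erateur markovien}, Ann. Sci. \'Ecole Norm. Sup. 28 (1995), 435--460.
\bibitem{LLX} J. Li, S. Li and Z. Xu, \emph{Compactness of complete minimal hypersurfaces with constant cubic trace in spheres}, arXiv:2612.50771.
\bibitem{LXXZ} J. Li, H. Xu, Z. Xu and E. Zhao, \emph{On Chern conjecture for complete minimal hypersurfaces with constant scalar curvature in spheres}, arXiv:2611.40480.
\bibitem{Mu} H. F. M\"unzner, \emph{Isoparametrische Hyperfl\"achen in Sph\"aren I, II}, Math. Ann. 251 (1980), 57--71; 256 (1981), 215--232.
\bibitem{PT} C. K. Peng and C. L. Terng, \emph{Minimal hypersurfaces of spheres with constant scalar curvature}, Ann. of Math. Stud. 103 (1983), 177--198.
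\bibitem{Si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math. 88 (1968), 62--105.
\bibitem{SY} Y. J. Suh and H. Y. Yang, \emph{The scalar curvature of minimal hypersurfaces in a unit sphere}, Commun. Contemp. Math. 9 (2007), 183--200.
\bibitem{TTXY} Tan, Tang, Xie and Yan, \emph{Chern's conjecture with constant cubic trace}, arXiv:2609.03711.
\bibitem{Wa} F.-Y. Wang, \emph{Logarithmic Sobolev inequalities on noncompact Riemannian manifolds}, Probab. Theory Related Fields 109 (1997), 417--424.
\bibitem{YC} H. C. Yang and Q.-M. Cheng, \emph{Chern's conjecture on minimal hypersurfaces}, Math. Z. 227 (1998), 377--390.
\end{thebibliography}
\end{document}
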